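\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\thiele}{\textsc{Thiele}}
\newcommand{\gthiele}{\textsc{Generalized Thiele}}
\newcommand{\owa}{\textsc{OWA-Winner}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\title{A Complexity Dichotomy for Thiele Voting Rules\\ on Nearly Single-Peaked Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
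\maketitle

\begin{abstract}
We determine how far single-peakedness can be relaxed before Proportional Approval Voting (PAV) becomes intractable.
Consider any class of approval profiles that is closed under deleting voters and candidates and under adding single-peaked voters.
We show that PAV on this class is polynomial-time solvable if a new parameter, the \emph{seam number}, is bounded on the class, and is \NP-hard otherwise.
The algorithm does not need an axis in the input.
The dichotomy holds for all Thiele rules whose weights drop in steps of at least inverse-polynomial size and, with general utilities, for all OWA-based rules with strictly decreasing weights.
In particular, PAV is \NP-hard when all voters but one are single-peaked.
We also prove \NP-hardness on trees with three leaves, and we answer a question of Sornat, Vassilevska Williams and Xu (2022) on OWA-based rules.
\end{abstract}

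\section{Introduction}

We study winner determination for the Thiele rules~\cite{Thiele} on preferences that are close to single-peaked.
A $w$-Thiele rule is specified by a non-increasing sequence $w=(w_1,w_2,\dots)$.
A voter who approves $x$ members of a committee receives utility $w_1+\dots+w_x$, and the rule elects a size-$k$ committee of the largest total utility.
The best known examples are \emph{Proportional Approval Voting} (PAV), with $w_j=1/j$, and the approval version of the \emph{Chamberlin-Courant} rule (CC), with $w=(1,0,0,\dots)$.

Every non-constant Thiele rule is \NP-hard~\cite{Aziz,SFL}.
However, all of them are polynomial-time solvable on \emph{single-peaked} (SP) profiles, in which the candidates can be placed on an axis so that each ballot is an interval~\cite{Peters}.
A real electorate is unlikely to be exactly SP, so it matters whether this result survives small deviations.
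Many ways to measure a deviation have been proposed: one may delete voters or candidates, allow swaps in the votes, use several axes, and so on~\cite{ELP}.

For Thiele rules two relaxations of this kind are known to be tractable.
The axis may be closed into a circle~\cite{PL}, and Sornat, Vassilevska Williams and Xu~\cite{SVX} gave an $\Oh^*(2^d)$-time algorithm for profiles that become SP after deleting $d$ given candidates.
Which other relaxations are tractable, and what do they have in common?
We answer this question for all hereditary relaxations at once.

\subsection{Our Contribution}

We call a class of profiles an \emph{extension} of the SP domain if it is closed under deleting voters and candidates, and each of its profiles has an axis along which we can add arbitrary interval ballots without leaving the class.
These requirements are weak.
They hold, e.g., for the profiles within a fixed voter-deletion or candidate-deletion distance from SP, and for the profiles with a fixed number of axes or a fixed number of errors per ballot.
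We do not assume that membership in the class is decidable.

The complexity of an extension depends on one parameter.
As we walk along an axis, a ballot \emph{opens} and \emph{closes} blocks of approved candidates.
The \emph{seam number} of a profile is the least number of places (\emph{seams}) at which some axis must be cut so that, away from the seams, every ballot opens at most once and closes at most once.
Our main result is Theorem~\ref{thm:main}, which for PAV reads as follows.
\begin{quote}
\emph{PAV on an extension of the SP domain is polynomial-time solvable if the seam number is bounded on the extension, and is \NP-hard otherwise.}
\end{quote}
The theorem covers every \emph{regular} Thiele sequence, i.e., every efficiently computable sequence with $w_j-w_{j+1}$ at least inverse-polynomial in $j$.
Besides PAV, this includes the Sainte-Lagu\"e weights $1/(2j-1)$ and the Penrose weights $1/j^2$.

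The positive side contains both known tractable relaxations: the seam number is $0$ exactly for the profiles that are SP on a circle, and it is at most the candidate-deletion distance.
It also contains much more.
Suppose that there are $t+1$ parties, each with its own internal axis, and that every voter approves some parties entirely together with an interval of one further party.
The seam number is at most $t$, although already for four parties one may have to delete a whole party to reach SP.
Given the axis and the seams, winner determination is FPT with respect to the number of seams (Theorem~\ref{thm:given}).
When they are not given, we find a good enough axis by a reduction to \textsc{2-SAT} (Theorem~\ref{thm:find}).

On the negative side, we show that every extension of unbounded seam number contains one of at most $49$ explicit families of profiles, and that each of these families is hard.
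The simplest one shows that \emph{PAV is \NP-hard when a single voter deviates from single-peakedness}.
This voter is unweighted and the axis is known.
Hardness follows as well for two axes and for one error per ballot (Corollary~\ref{cor:notions}).
Some assumption on $w$ is necessary here, since CC remains tractable with a few deviating voters~\cite{MSV,CHS}.
We do not classify the extensions for CC.

We then carry the dichotomy over to OWA-based rules with general utilities, where it is enough that $w$ is strictly decreasing and efficiently computable (Theorem~\ref{thm:owa}).
As a by-product, these rules are FPT with respect to the size of a given candidate-deletion set, which was asked in~\cite{SVX}.
Finally, our gadgets show that PAV is \NP-hard when the ballots are paths in a tree with three leaves (Theorem~\ref{thm:tree}).

\subsection{Related Work}

We begin with the papers on which our algorithm builds.

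\paragraph{The papers of Peters~\cite{Peters} and of Peters and Lackner~\cite{PL}.}
They solve Thiele and OWA-based rules on a line and on a circle by a totally unimodular integer program.
We use their program, as well as their decomposition of an OWA utility into approval ballots.
We write the program in prefix sums, a substitution known from cyclic scheduling~\cite{BOR}.

\paragraph{The paper of Sornat, Vassilevska Williams and Xu~\cite{SVX}.}
They introduced \gthiele{} and solved it by guessing the winners in a candidate-deletion set.
Their lower bounds concern the dependence on the size of this set.
Theorem~\ref{thm:given} generalizes their algorithm, with the same running time in their case.

\paragraph{Programs with few integer variables.}
Mixed-integer programs with few integer variables were applied to elections by Bredereck et al.~\cite{BFNST}.
A seam set yields an \emph{affine TU decomposition} in the sense of Bader et al.~\cite{BHWZ}, and the proof of Theorem~\ref{thm:given} follows their idea.
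They left open whether such decompositions of fixed dimension can be found efficiently in general, so we need a separate algorithm for finding seams.

\paragraph{Nearly SP preferences.}
Faliszewski et al.~\cite{FHH} showed that one deviating voter, a \emph{maverick}, can make manipulative attacks hard.
For winner determination under CC, in contrast, the number of mavericks is a tractable parameter~\cite{MSV,CHS}.
CC is also polynomial-time solvable on trees with a bounded number of leaves~\cite{PYCE}.

\paragraph{Other domains.}
Thiele rules were recently shown to be polynomial-time solvable on Voter Interval profiles~\cite{MS,ALSV} and, more generally, on linearly consistent profiles~\cite{ALSV}.
These domains rest on an order of the voters and are not the subject of our classification.
Avramidis et al.~\cite{ALSV} also prove hardness for a domain represented on general trees.

\section{Preliminaries}

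The $\Oh^*$ notation hides factors polynomial in the input size.
We write $[\psi]$ for $1$ if $\psi$ holds and $0$ otherwise.

\paragraph{Profiles and Thiele rules.}
A \emph{profile} $P$ consists of a set $C$ of $m$ candidates, a set $V$ of $n$ voters, and a ballot $A_v\subseteq C$ for each $v\in V$.
A \emph{Thiele sequence} $w$ is non-increasing and non-negative, with $w_1=1$.
We put
\[
 f(x)=w_1+\dots+w_x,\qquad \delta_j=w_j-w_{j+1},\qquad \mu(J)=\min_{1\le j\le J}\delta_j .
\]
Since $\sum_j\delta_j\le1$, we have $\mu(J)\le 1/J$.
The \emph{score} of a committee $W$ is $\sum_v f(|A_v\cap W|)$.
In $w$-\thiele{} we are given a profile, an integer $k$ and a rational $U$, and we ask for a size-$k$ committee of score at least $U$.
In \gthiele{} the input also gives each voter $v$ its own non-increasing, non-negative rational weights $w^v_1,\dots,w^v_k$.

We call $w$ \emph{computable} if $w_j$ is a rational number that can be computed in time polynomial in $j$.
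We call $w$ \emph{regular} if, in addition, there is an integer $a\ge1$ with $\delta_j\ge(j+1)^{-a}$ for all $j$.
PAV is regular with $a=2$.

\paragraph{Axes and seams.}
An \emph{axis} is a linear order $c_1\prec\dots\prec c_m$.
For $1\le g<m$, \emph{gap} $g$ lies between $c_g$ and $c_{g+1}$.
A ballot $A$ \emph{opens} at $g$ if $c_g\notin A$ and $c_{g+1}\in A$, and it \emph{closes} at $g$ if $c_g\in A$ and $c_{g+1}\notin A$.
In both cases $g$ is a \emph{boundary} of $A$.

\begin{definition}
A set $S$ of gaps is a \emph{seam set} if every ballot opens at most once and closes at most once outside $S$.
We denote the smallest size of a seam set by $\sigma(P,\prec)$.
The \emph{seam number} of $P$ is $\sigma(P)=\min_\prec\sigma(P,\prec)$.
\end{definition}

A seam set $S$ cuts the axis into $|S|+1$ \emph{segments}.
Boundaries outside $S$ are called \emph{free}.

\paragraph{Extensions of the SP domain.}
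Let $\calD$ be a class of profiles, considered up to renaming.
A pair $(P,\prec)$ is \emph{admissible} for $\calD$ if $P$ belongs to $\calD$ and remains there after adding any number of voters whose ballots are intervals of $\prec$.

\begin{definition}
A class $\calD$ is an \emph{extension} of the SP domain if it is closed under deleting voters and candidates, and for every $P\in\calD$ some pair $(P,\prec)$ is admissible.
\end{definition}

A problem \emph{on $\calD$} is its restriction to inputs whose profile lies in $\calD$.
Every interval of a restricted axis is the restriction of an interval, which gives the following.

\begin{observation}\label{obs:adm}
The admissible pairs of an extension are closed under deleting voters and candidates, adding interval ballots, and reversing the axis.
\end{observation}

\section{Bounded Seam Number and Thiele Voting Rules}

In this section we prove the positive half of the dichotomy.
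It holds for \gthiele, with no assumption of regularity.
We first treat the case where the seams are known.

\begin{theorem}\label{thm:given}
Given an axis and a seam set $S$ of size $t$ with segments $C_1,\dots,C_{t+1}$, we can solve \gthiele{} in time $\Oh^*(F(t))$ for a computable function $F$, and also in time $\Oh^*\bigl(\prod_{i\le t}(|C_i|+1)\bigr)$.
\end{theorem}
\begin{proof}
Let $y_g$ stand for the number of winners among $c_1,\dots,c_g$.
We maximize $\sum_{v}\sum_{j=1}^k w^v_jx_{v,j}$ subject to
\begin{align*}
 &y_0=0,\quad y_m=k,\quad 0\le y_g-y_{g-1}\le1 &&(1\le g\le m),\\
 &\textstyle\sum_{j=1}^k x_{v,j}=\sum_{c_g\in A_v}(y_g-y_{g-1}),\quad 0\le x_{v,j}\le 1 &&(v\in V).
\end{align*}
Integral vectors $y$ correspond to committees.
As the weights are non-increasing, the best $x$ for such a $y$ attains the score of the committee.

{\bf Integrality.}
Fix $y_0$, $y_m$ and all $y_g$ with $g\in S$ to integers.
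On the right side of the equation of $v$, the coefficient of a remaining variable $y_g$ is $1$ if $A_v$ closes at $g$, is $-1$ if $A_v$ opens at $g$, and is $0$ otherwise.
Hence every row has at most one $1$ and at most one $-1$ in the remaining $y$-columns, and these columns form a totally unimodular matrix.
Each $x_{v,j}$ appears in one equation only, so the whole system is totally unimodular and its vertices are integral~\cite[Chapter 19]{Schrijver}.

{\bf Algorithm.}
It is therefore enough to require integrality of the $t$ variables $y_g$, $g\in S$.
A mixed-integer linear program with $t$ integer variables is solvable in time $\Oh^*(F(t))$~\cite{Lenstra}.
We fix these variables to their optimal values and compute an optimal vertex of the remaining linear program.
For the second bound we instead try all numbers of winners in $C_1,\dots,C_t$.
\end{proof}

Given a candidate-deletion set of size $d$, we place its members first, put a seam after each of them, and continue with an SP-axis of the other candidates.
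The second bound then becomes the $\Oh^*(2^d)$ of~\cite{SVX}.

We now turn to finding the seams.
For a given seam set, a ballot $A$ is \emph{inner} if it has two free boundaries in the same segment.
The candidates between them form its \emph{patch} $X$, and the symmetric difference $A\triangle X$ is its \emph{background}.
The background is a union of segments, and the patch contains neither the first nor the last candidate of its segment.
The \emph{majority} of three ballots is the set of candidates that lie in at least two of them.
The next lemma lets us guess the backgrounds.

\begin{lemma}\label{lem:refine}
If $\sigma(P)\le t$, then some axis has a seam set of size at most $t+2^{t+2}$ for which the inner ballots have at most $2^{t+1}$ distinct backgrounds, each of which is the majority of three ballots.
\end{lemma}
\begin{proof}
Start with a seam set of size at most $t$.
For each of the at most $2^{t+1}$ unions of segments $B$, consider the inner ballots with background $B$.
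If three of them have pairwise disjoint patches, then $B$ is their majority.
Otherwise two candidates hit all their patches, because the patches are intervals.
We then add the gaps directly after these candidates to the seam set, and none of these ballots is inner any more.
A ballot that is inner at the end was inner at the start, with the same patch and background.
\end{proof}

\begin{theorem}\label{thm:find}
For every fixed $t$, given a profile with $\sigma(P)\le t$, we can find in polynomial time an axis with a seam set of size at most $t+2^{t+2}$.
\end{theorem}
\begin{proof}
Fix an axis and a seam set as in Lemma~\ref{lem:refine}.

{\bf Guessing.}
We guess the number $s$ of segments, the first candidate $e_i$ and the last candidate $e_i'$ of each segment, and the family $\calB$ of backgrounds.
By Lemma~\ref{lem:refine} there are $(nm)^{2^{\Oh(t)}}$ guesses.

If a ballot $A$ agrees with some $B\in\calB$ on all $e_i$ and $e'_i$, we fix such a $B$ and put $A\triangle B$ into a family $\calX$, unless it is empty.
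All other ballots, together with the members of $\calB$, form a family $\calM$.
A set $M\in\calM$ is \emph{full} at $i$ if it contains both $e_i$ and $e_i'$, \emph{empty} if it contains neither, \emph{closing} if it contains $e_i$ but not $e_i'$, and \emph{opening} otherwise.
We discard the guess unless every $M\in\calM$ is opening at most once and closing at most once, and the members of $\calB$ are never opening or closing.

An \emph{arrangement} is a partition of $C$ into linearly ordered, possibly empty, parts $Q_1,\dots,Q_s$ such that:
\begin{enumerate}
\item[(A1)] for $M\in\calM$, the set $M\cap Q_i$ equals $Q_i$, is empty, is a prefix of $Q_i$, or is a suffix of $Q_i$, when $M$ is respectively full, empty, closing or opening at $i$ (prefixes and suffixes may be trivial);
\item[(A2)] every $X\in\calX$ is an interval of one part.
\end{enumerate}

\begin{claim}
For a guess that is not discarded, any arrangement gives an axis with at most $s-1$ seams.
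The correct guess is not discarded and has an arrangement.
\end{claim}
\begin{proof}
Concatenate the parts and put seams between them.
By (A1), a ballot in $\calM$ has at most one free opening and one free closing.
Any other ballot is a union of parts, changed on at most one interval of one part, so the same holds for it.

Now take the correct guess.
If $A$ agrees with $B\in\calB$ at the ends of all segments, then $A$ has an even number of free boundaries in each segment.
So $A$ is either a union of segments or an inner ballot.
A union of segments is determined by the ends it contains.
Hence $A=B$, or $A\triangle B$ is the patch of $A$.
The remaining ballots are not inner, so they have at most one free boundary per segment, and its presence and kind are determined by the two ends.
Thus the guess is kept and the segments form an arrangement.
\end{proof}

{\bf Finding an arrangement.}
By a \emph{component} we mean a connected component of the hypergraph $(C,\calX)$.
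In an arrangement each component is an interval of one part.
A non-empty union of components $Z$ \emph{fits} $i$ if it has an order in which all members of $\calX$ contained in $Z$ are intervals and (A1) holds at $i$ for $Q_i=Z$.

We can test this in polynomial time.
The conditions for full and empty sets are checked directly.
For the others, add two elements $\ell$ and $r$, and ask for an order in which the following sets are intervals: $Z\cup\{\ell\}$, $Z\cup\{r\}$, the members of $\calX$ inside $Z$, the sets $(M\cap Z)\cup\{\ell\}$ for $M$ closing at $i$, and the sets $(M\cap Z)\cup\{r\}$ for $M$ opening at $i$.
The first two sets force $\ell$ and $r$ to opposite ends.
This is an instance of the Consecutive Ones problem~\cite{BL}.

\begin{claim}\label{cl:pairs}
A union of components $Z$ fits $i$ if and only if $K\cup K'$ fits $i$ for all, not necessarily distinct, components $K,K'\subseteq Z$.
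\end{claim}
\begin{proof}
Necessity follows by restricting the order.
For sufficiency, note first that the conditions for full and empty sets hold on $Z$.
Let $\calP$ consist of the sets $Z\cap M$ for $M$ closing at $i$ and $Z\setminus M$ for $M$ opening at $i$.
All of them have to be prefixes.
They form a chain, since otherwise two candidates witness that two of them are incomparable, and the union of the components of these candidates does not fit.

Let $h(c)$ be the number of sets in $\calP$ that miss $c$.
As $\calP$ is a chain, an order of a subset of $Z$ turns the restrictions of these sets into prefixes exactly when $h$ is non-decreasing along it.
For distinct $K,K'$, both are intervals in an order that witnesses that $K\cup K'$ fits.
Hence $\max h(K)\le\min h(K')$ or $\max h(K')\le\min h(K)$.
Sort the components lexicographically by $(\min h,\max h)$ and concatenate the orders that witness that they fit individually.
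Then $h$ is non-decreasing and the members of $\calX$ are intervals.
\end{proof}

Let $\Lambda(K)$ be the list of indices that a component $K$ fits.

\begin{claim}\label{cl:lists}
If an arrangement exists, then there is one in which any two components with the same list of size at least $3$ lie in the same part.
\end{claim}
\begin{proof}
Let $\Lambda$ be such a list.
Every $M\in\calM$ is full or empty at some index of $\Lambda$.
So all candidates in all components with list $\Lambda$ belong to exactly the same sets of $\calM$.
Choose one of these components and move the others directly behind it, keeping their internal orders.
This preserves (A1) and (A2).
We repeat it for every $\Lambda$.
\end{proof}

By Claim~\ref{cl:lists} we may guess one part for each list of size at least $3$, in at most $s^{2^s}$ ways.
Now every component has at most two possible parts.
By Claim~\ref{cl:pairs}, the only remaining constraints forbid certain pairs of components to be together in a certain part.
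This is an instance of \textsc{2-SAT}, so we find an arrangement in polynomial time whenever one exists.
\end{proof}

\section{Unbounded Seam Number and Thiele Voting Rules}

In this section we prove the negative half.
We first show that an extension of unbounded seam number contains one of finitely many families of profiles, and then we give a reduction for each family.

A \emph{board} of size $N$ is an axis $\ell_1\prec r_1\prec\dots\prec\ell_N\prec r_N$.
The pair $\{\ell_i,r_i\}$ is \emph{switch} $i$.
A ballot \emph{splits} a switch if it contains exactly one of its two candidates.

\begin{definition}
A \emph{ladder} of order $R$ consists of ballots $A_1,\dots,A_R$ on a board of size $2R$ whose switches are enumerated as $p_1,q_1,\dots,p_R,q_R$, with $p_1<\dots<p_R$ and $p_i<q_i$.
The ballot $A_i$ contains $\ell_{p_i}$ and $\ell_{q_i}$, and it splits exactly the switches $p_i$ and $q_i$.
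\end{definition}

The \emph{pattern} of a pair $i<j$ records which of
\[
 p_i<q_i<p_j<q_j,\qquad p_i<p_j<q_i<q_j,\qquad p_i<p_j<q_j<q_i
\]
holds, together with four bits: whether $A_i$ contains the switches $p_j$ and $q_j$, and whether $A_j$ contains the switches $p_i$ and $q_i$.
There are $48$ patterns.
A ladder is \emph{homogeneous} if all pairs have the same pattern.
A homogeneous ladder is determined by its order and pattern, and can be written down in time polynomial in its order.

\begin{lemma}\label{lem:unavoidable}
Let $\calD$ be an extension such that $\sigma(P,\prec)$ is unbounded over its admissible pairs.
Then at least one of the following holds.
\begin{enumerate}
\item[(a)] Every profile with one voter is admissible with every axis.
\item[(b)] For some pattern, the homogeneous ladders of all orders with this pattern are admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Observation~\ref{obs:adm} throughout.
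A ballot with at least $2m$ boundaries, read as a binary word along the axis, contains every word of length $m$ as a subsequence.
So (a) holds unless there is a constant $\beta$ such that every ballot in an admissible pair has at most $\beta$ boundaries.
Assume that there is one.

Join two gaps by an edge if some ballot opens at both or closes at both.
The seam sets are exactly the vertex covers of this graph.
The endpoints of a maximal matching form a vertex cover, so admissible pairs have arbitrarily large matchings.
For each edge $e$ of such a matching choose a ballot $A_e$ that gives rise to it.

Draw an arc from $e$ to another matching edge $e'$ if $A_e$ has a boundary at distance at most $1$ from a gap of $e'$.
The out-degrees are at most $3\beta$, so at least a $1/(6\beta+1)$ fraction of the matching spans no arc.
After discarding at most half of these edges and possibly reversing the axis, every remaining $A_e$ closes at both gaps of $e$.

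Any two gaps of the remaining edges are at distance at least $2$.
For gaps of different edges this holds because there are no arcs, and for gaps of one edge because a ballot cannot close at adjacent gaps.
Keep only the two candidates next to each of these gaps, and only the ballots $A_e$.
The pairs of candidates become switches, and $A_e$ splits only the two switches of $e$.
Thus we have admissible ladders of arbitrarily large order.

Deleting a ballot along with its two switches leaves a ladder.
By Ramsey's theorem there are admissible homogeneous ladders of arbitrarily large order.
One pattern occurs for infinitely many orders, and hence for all orders.
\end{proof}

Our reductions use a board of size $N$ and $k=N$.
A committee is \emph{proper} if it takes one candidate from each switch.
We then write $z_i=1$ if it takes $\ell_i$, and $z_i=0$ otherwise.
The next lemma describes what interval ballots can do.

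\begin{lemma}\label{lem:gadgets}
Let $w$ be strictly decreasing.
\begin{description}
\item[Frame.] Given $n'$ ballots, add $\lfloor n'N/\delta_1\rfloor+1$ copies of each switch as ballots.
Then every optimal committee is proper, and the new ballots give the same score to all proper committees.
\item[Wire.] Let $i<j$, $L=j-i$ and $\gamma>0$.
On proper committees, $2\lceil\gamma/\delta_L\rceil$ copies of the interval $[r_i,\ell_j]$ contribute an affine function of $z_i,z_j$ minus $\gamma'[z_i\ne z_j]$, where $\gamma\le\gamma'<\gamma+\delta_L$.
We call $\gamma$ the \emph{strength} of the wire.
\item[Tuning.] Let $J<i\le N-J$ and $\tau\in\mathbb Z$.
There are $2|\tau|$ intervals that, on proper committees, contribute a constant plus $\tau\mu(J)z_i$.
\end{description}
\end{lemma}
\begin{proof}
{\bf Frame.}
One copy of every switch gives score $N-\delta_1x$, where $x$ is the number of switches contained in the committee.
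A committee of size $N$ is proper exactly when $x=0$.
The given ballots contribute between $0$ and $n'N$, which cannot make up for $x\ge1$.

{\bf Wire.}
The interval contains $L+z_j-z_i$ winners, and checking the three cases gives
\[
 2f(L+z_j-z_i)=2f(L)+(w_L+w_{L+1})(z_j-z_i)-\delta_L[z_i\ne z_j].
\]

{\bf Tuning.}
For $p\le J+1$, the interval $[\ell_{i-p+1},\ell_i]$ contributes $f(p-1)+w_pz_i$, and the interval $[r_i,r_{i+p-1}]$ contributes $f(p)-w_pz_i$.
Choose $p\le J$ with $w_p-w_{p+1}=\mu(J)$.
Then two intervals contribute a constant plus $\mu(J)z_i$, and two others a constant minus $\mu(J)z_i$.
\end{proof}

For regular $w$, all of $1/\delta_L$ and $1/\mu(J)$ are polynomial in $N$.
So polynomially many ballots suffice for a wire of polynomial strength, and for moving a polynomially bounded coefficient of $z_i$ into any polynomially bounded half-open range of length $\mu(J)$.

We start with the family in (a).
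The idea is that wires penalize the edges of a cut, while one maverick is enough to keep the cut balanced.
Since the maverick has little influence, the wires must be made weaker still, and we achieve this by making them long.

\begin{lemma}\label{lem:maverick}
For regular $w$, the problem $w$-\thiele{} is \NP-hard even if all ballots but one are intervals of a given axis.
\end{lemma}
\begin{proof}
We reduce from \textsc{Minimum Bisection}~\cite{GJS}.
We are given a graph on $\{1,\dots,\nu\}$, with $\nu$ even and edge set $E$, and an integer $b\le|E|$.
The question is whether the vertices can be split into two equal halves with at most $b$ edges between them.

{\bf Reduction.}
Put
\[
 \lambda=\frac{w_{\nu/2}+w_{\nu/2+1}}2,\qquad \gamma=\frac{\delta_{\nu/2}}{2\nu^2},\qquad \eps=\frac{\gamma}{4\nu^2},\qquad J=\lceil1/\eps\rceil .
\]
Fewer than $1/\eps$ indices $L$ have $\delta_L>\eps$.
Each of them is of the form $jD$, $1\le j<\nu$, for fewer than $\nu$ integers $D$.
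So we can find a positive integer $D\le\nu/\eps+1$ with $\delta_{jD}\le\eps$ for all $1\le j<\nu$.

Take a board of size $N=2J+1+(\nu-1)D$ and represent vertex $x$ by switch $J+1+(x-1)D$.
We write $z_x$ for the variable of this switch.
The maverick approves the left candidates of these $\nu$ switches.
For every edge we add a wire of strength $\gamma$ between the switches of its endpoints.
We then tune each of the $\nu$ switches so that the interval ballots give $z_x$ a linear coefficient in $[-\lambda,-\lambda+\mu(J))$.
Finally we add the frame.
As $1/\eps$ is polynomial in $\nu$, the construction takes polynomial time.

{\bf Correctness.}
It is enough to consider proper committees.
Let $Z=\{x:z_x=1\}$ and let $\operatorname{cut}(Z)$ be the number of edges leaving $Z$.
Each wire penalty differs from $\gamma$ by at most $\eps$, and each linear coefficient differs from $-\lambda$ by at most $\mu(J)\le\eps$.
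Since $(|E|+\nu)\eps\le\gamma/4$, the score is within $\gamma/4$ of
\[
 \Phi+f(|Z|)-\lambda|Z|-\gamma\operatorname{cut}(Z),
\]
where $\Phi$ is a constant that we can compute.
We set $U=\Phi+f(\nu/2)-\lambda\nu/2-\gamma(b+1/2)$.

If $|Z|=\nu/2$, the score is at least $U$ exactly when $\operatorname{cut}(Z)\le b$.
Otherwise, by concavity of $f$, the value $f(|Z|)-\lambda|Z|$ is smaller than at $\nu/2$ by at least $\delta_{\nu/2}/2=\gamma\nu^2\ge\gamma(b+1)$.
The score is then below $U$.
\end{proof}

For ladders we reduce from \textsc{Independent Set}, like the hardness proof for PAV on general profiles~\cite{Aziz}.
We use the following form of the problem.

\begin{observation}\label{obs:is}
Consider a graph with $\nu$ vertices, a number $\eta>0$, rewards $\rho_x\in[\nu\eta,(\nu+1)\eta)$ on the vertices and penalties $\Pi_e\ge(\nu+1)\eta$ on the edges.
There is an independent set of size at least $K$ if and only if some vertex set $Z$ has $\sum_{x\in Z}\rho_x-\sum_{e\subseteq Z}\Pi_e\ge K\nu\eta$.
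\end{observation}
\begin{proof}
Removing an endpoint of an edge inside $Z$ increases the value.
An independent set $Z$ has value at least $|Z|\nu\eta$ and less than $(|Z|+1)\nu\eta$.
\end{proof}

A ladder ballot will penalize choosing both endpoints of an edge, but only slightly.
Finer tuning needs a longer board, and on a longer board the penalty may be smaller again.
We get around this by choosing a scale at which $\mu$ decreases slowly.

\begin{lemma}\label{lem:ladder}
Let $w$ be regular, and fix a pattern for which homogeneous ladders of all orders exist.
Then $w$-\thiele{} is \NP-hard on the profiles obtained from these ladders by deleting ballots and adding interval ballots, even if the axis is given.
\end{lemma}
\begin{proof}
Take an instance of \textsc{Independent Set} with $\nu$ vertices, none of them isolated, edge set $E$ and target $K$.

{\bf Choice of scale.}
Let $\kappa=6^{3a}$, $M=\kappa(\nu+1)$, $J_0=M|E|$, $J_i=6^iJ_0$ and $r=\lceil\log_6J_0\rceil$.
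Some $i<r$ satisfies $\mu(J_{i+1})\ge\mu(J_i)/\kappa$.
Otherwise $\mu(J_r)<6^{-3ar}$, whereas regularity gives $\mu(J_r)\ge(6^{2r}+1)^{-a}\ge6^{-3ar}$.
We put $J=J_i$ for such an $i$, and $\eta=\mu(J)\le 1$.
Then
\[
 M|E|\le J\le J_0^2\qquad\text{and}\qquad\mu(6J)\ge\eta/\kappa .
\]

{\bf Reduction.}
Take the homogeneous ladder of order $3J$, on a board of size $N=6J$.
Keep $M|E|$ of the ballots $A_i$ with $J<i\le2J$ and delete all other ballots.
For a kept ballot, the switches $p_1,\dots,p_J$ lie to the left of $p_i$.
To the right of $q_i$ lie $q_{2J+1},\dots,q_{3J}$ in the first two of the three possible orders, and $q_1,\dots,q_J$ in the third.
So both $p_i$ and $q_i$ can be tuned in steps of $\eta$.

Assign $M$ kept ballots to each edge $xy$.
For each of them, label $p_i$ by $x$ and $q_i$ by $y$.
If $A_i$ contains $h_i\le N-2$ whole switches, then on proper committees it contributes
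\begin{equation}\label{eq:penalty}
 f(h_i+z_{p_i}+z_{q_i})=f(h_i)+w_{h_i+1}(z_{p_i}+z_{q_i})-\delta_{h_i+1}z_{p_i}z_{q_i}.
\end{equation}
For every vertex, connect the switches with its label into a path by wires of strength $\Gamma=N+\nu(\nu+1)+1$.
Tune every labelled switch so that its total linear coefficient lies in $[0,\eta)$.
Then, for every vertex $x$, tune one of its switches again so that the sum $\rho_x$ of the coefficients of its switches lies in $[\nu\eta,(\nu+1)\eta)$.
Finally add the frame.
The construction takes polynomial time.
Let $\Phi$ be the score of the proper committee with $z=0$, and set $U=\Phi+K\nu\eta$.

{\bf Correctness.}
It is again enough to consider proper committees.
No ballot splits an unlabelled switch, so these do not affect the score.
The positive linear coefficients sum to at most $N\eta+\nu(\nu+1)\eta<\Gamma$.
Hence, if two switches with the same label have different values, the score is below $\Phi$.

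Otherwise the values define a vertex set $Z$, and the score is $\Phi+\sum_{x\in Z}\rho_x-\sum_{e\subseteq Z}\Pi_e$.
Here $\Pi_e$ is the sum of $\delta_{h_i+1}$ over the ballots assigned to $e$, so $\Pi_e\ge M\mu(6J)\ge(\nu+1)\eta$.
Every vertex set arises in this way, and Observation~\ref{obs:is} finishes the proof.
\end{proof}

Putting the two sections together, we obtain our main result.

\begin{theorem}\label{thm:main}
Let $w$ be a regular Thiele sequence and let $\calD$ be an extension of the SP domain.
If $\sigma$ is bounded on $\calD$, then $w$-\thiele{} on $\calD$ is polynomial-time solvable, even if no axis is given.
Otherwise it is \NP-hard, even if an admissible axis is given.
The same dichotomy holds for \gthiele.
\end{theorem}
\begin{proof}
In the bounded case we apply Theorems~\ref{thm:find} and~\ref{thm:given}.
In the unbounded case Lemma~\ref{lem:unavoidable} applies, since every $P\in\calD$ has an admissible axis and $\sigma(P,\prec)\ge\sigma(P)$.
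By Observation~\ref{obs:adm}, all instances of Lemma~\ref{lem:maverick} are admissible in case (a), and all instances of Lemma~\ref{lem:ladder} for one fixed pattern are admissible in case (b).
PAV is a special case of \gthiele.
\end{proof}

We spell out the consequences for the approval versions of the usual notions of nearness~\cite{ELP}.

\begin{corollary}\label{cor:notions}
For regular $w$, the problem $w$-\thiele{} is \NP-hard on each of the following classes:
\begin{enumerate}
\item profiles that become SP after deleting one voter;
\item profiles whose voters can be split into two SP groups;
\item profiles whose candidates can be split into two sets on each of which the profile is SP;
\item profiles with an axis on which every ballot is an interval or has the form $\{c_i,c_{i+2}\}$, so that one deletion or one adjacent swap repairs it.
\end{enumerate}
For every fixed $d$, it is polynomial-time solvable on profiles that are SP on a circle after deleting $d$ candidates, and on profiles with an axis on which all ballots are intervals except for $d$ ballots with at most $d$ boundaries each.
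\end{corollary}
\begin{proof}
The instances of Lemma~\ref{lem:maverick} lie in the first three classes.
For the third, split the candidates into the ballot of the maverick and its complement.
For the fourth, apply Lemma~\ref{lem:ladder} to the ladders with $A_i=\{\ell_{2i-1},\ell_{2i}\}$.
The last two classes have seam number at most $d$ and $d^2$, respectively.
\end{proof}

\section{Nearly Single-Peaked Preferences and OWA-Based Rules}

We now replace ballots by rational utilities $u(v,c)\ge0$, written in binary.
In $w$-\owa~\cite{SFL}, a voter sorts its utilities for the committee members in non-increasing order and multiplies the $j$-th of them by $w_j$.
The score is the sum of all these products.

Let $\theta_1>\dots>\theta_r$ be the positive values of $u(v,\cdot)$, and let $\theta_{r+1}=0$.
The \emph{level sets} of $v$ are $A_{v,i}=\{c:u(v,c)\ge\theta_i\}$.
As in~\cite{Peters}, voter $v$ contributes
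\begin{equation}\label{eq:levels}
 \sum_{i=1}^r(\theta_i-\theta_{i+1})\,f(|A_{v,i}\cap W|)
\end{equation}
to the score of $W$.
So $w$-\owa{} is an instance of \gthiele{} whose ballots are the level sets.
A utility profile is SP exactly when its level sets are intervals of one axis, and we define its seam number as that of its level sets.
Theorem~\ref{thm:given} immediately answers the question from~\cite{SVX}.

\begin{corollary}
For every computable Thiele sequence $w$, we can solve $w$-\owa{} with a given candidate-deletion set of size $d$ in time $\Oh^*(2^d)$.
\end{corollary}

We call a class of utility profiles an \emph{extension} if it has two properties.
First, it is closed under deleting voters and candidates, and under composing the utilities of a voter with a non-decreasing function.
Second, each of its profiles has an axis such that we stay in the class after adding any voters whose utility is a positive constant on an interval of the axis and zero elsewhere.
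An example is the class of utility profiles that are weakly consistent with a profile of rankings at a fixed voter-deletion distance from SP.

\begin{theorem}\label{thm:owa}
Let $w$ be computable and strictly decreasing, and let $\calD$ be an extension consisting of utility profiles.
Then $w$-\owa{} on $\calD$ is polynomial-time solvable if the seam number is bounded on $\calD$, and is \NP-hard otherwise.
\end{theorem}
\begin{proof}
The bounded case follows from~\eqref{eq:levels} and Theorems~\ref{thm:find} and~\ref{thm:given}.
Assume that the seam number is unbounded.

{\bf Reductions with multiplicities.}
We first show that Lemmas~\ref{lem:maverick} and~\ref{lem:ladder} hold for our $w$ when ballots have multiplicities written in binary.
Each $\delta_j$ is a positive rational whose bit length is polynomial in $j$, so the multiplicities in Lemma~\ref{lem:gadgets} have polynomial length.

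In Lemma~\ref{lem:maverick}, give the maverick multiplicity $T=\lceil8\nu^4/\delta_{\nu/2}\rceil$.
Its contribution becomes $Tf(|Z|)$, and we multiply $\lambda$, $\gamma$ and $\eps$ by $T$.
Now $\eps\ge1$, so the proof goes through with $D=J=1$.
In Lemma~\ref{lem:ladder}, take $M=1$ and $J=|E|$, and give every kept ballot multiplicity $T=\lceil(\nu+1)/\mu(6J)\rceil$.
Then $\Pi_e\ge\nu+1\ge(\nu+1)\eta$, and the rest of the proof is unchanged.

{\bf Realizing the instances in $\calD$.}
An interval with multiplicity $T$ is simulated by a voter with utility $T$ on this interval.
For the other ballots, run the proof of Lemma~\ref{lem:unavoidable} on the level sets.
Every ballot that it produces has the form $\{c:u(v,c)\ge\theta\}$ for an \emph{owner} $v$ and a \emph{threshold} $\theta$.
In case (a) we compose the utilities of the owner with $x\mapsto T[x\ge\theta]$ and obtain the maverick.

In case (b) we add one more bit to the pattern before applying Ramsey's theorem, namely whether $A_i$ and $A_j$ have the same owner.
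In a homogeneous ladder the owners are then all equal or all distinct.
We compose the utilities of each owner with $x\mapsto T\sum_\theta[x\ge\theta]$, where $\theta$ ranges over the thresholds of its kept ballots, and we delete the remaining voters.
By~\eqref{eq:levels}, the owners act as $T$ copies of every kept ballot.
Their utilities are determined by the pattern, the order of the ladder, the kept indices and $T$, so we can write them down in polynomial time.
\end{proof}

The same argument shows that, for voters with binary weights, Theorem~\ref{thm:main} holds for all computable strictly decreasing sequences, such as the geometric sequence $w_j=2^{1-j}$.

\section{Single-Peaked Preferences on Trees and Thiele Voting Rules}

A class defined by a tree need not be an extension, since a tree need not contain a spanning path to serve as an axis.
Our gadgets apply nevertheless, and they show that one branching point is already too much.

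\begin{theorem}\label{thm:tree}
For regular $w$, the problem $w$-\thiele{} is \NP-hard even if the candidates are the vertices of a given tree with three leaves and every ballot is a path in this tree.
\end{theorem}
\begin{proof}
\textsc{Independent Set} is \NP-hard on graphs given with a proper $3$-colouring.
Indeed, subdividing every edge twice makes such a colouring evident and raises the independence number by the number of edges~\cite{Poljak}.
Let the vertices be $1,\dots,\nu$.

{\bf Reduction.}
The tree has a centre and one leg for each colour.
Each leg is a board of size $\nu+2$ whose candidate $\ell_1$ is adjacent to the centre.
We set $k=3\nu+7$ and represent vertex $x$ by switch $x+1$ on the leg of its colour.
For each edge $xy$ we add $\lceil(\nu+1)/\mu(k)\rceil$ copies of the path between the left candidates of the switches of $x$ and $y$.
With $J=1$ and $\eta=\delta_1$, we tune the switch of each vertex within its leg so that its linear coefficient lies in $[\nu\eta,(\nu+1)\eta)$.
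If there are $n'$ ballots so far, we add $\lfloor n'k/\delta_1\rfloor+1$ copies of every switch as a frame.

{\bf Correctness.}
We also add that many copies of the ballot consisting of the centre alone.
As in Lemma~\ref{lem:gadgets}, an optimal committee then contains no whole switch, so it consists of the centre and one candidate of each switch.
The path for $xy$ contains $h+z_x+z_y$ of its members, for some constant $h<k$.
By the identity~\eqref{eq:penalty}, the copies of this path give a penalty of at least $\nu+1\ge(\nu+1)\eta$ when $z_x=z_y=1$.
The claim follows from Observation~\ref{obs:is}.
\end{proof}

\section{Conclusions}

We showed that the seam number decides the complexity of PAV, and of every regular Thiele rule, on every extension of the SP domain (Theorem~\ref{thm:main}).
Winner determination is FPT once the seams are known, but the exponent of our algorithm for finding them grows with the seam number (Theorem~\ref{thm:find}).
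Can an axis with few seams be found in FPT time?

Our hardness proofs need concavity at all scales, because a wire is a long interval.
For CC, and for other eventually constant sequences, long wires have no effect, and the tractable extensions are different.
Do they have a similar description?
Geometric sequences with unweighted voters are also not covered.

For OWA-based rules our dichotomy allows general utilities (Theorem~\ref{thm:owa}).
The algorithm applies in particular to Borda utilities, but the reductions do not, since a ranking with Borda utilities contributes all of its level sets at once.
It is open whether the seam number marks the boundary of tractability in that case as well.

\begin{thebibliography}{99}

\bibitem{ALSV}
D.~Avramidis, A.~Lassota, U.~Schmidt-Kraepelin, and A.~Vetta.
Computing Thiele rules on interval elections and their generalizations.
arXiv:2605.03067, 2026.

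\bibitem{Aziz}
H.~Aziz, S.~Gaspers, J.~Gudmundsson, S.~Mackenzie, N.~Mattei, and T.~Walsh.
Computational aspects of multi-winner approval voting.
In \emph{AAMAS}, 2015.

\bibitem{BHWZ}
J.~Bader, R.~Hildebrand, R.~Weismantel, and R.~Zenklusen.
Mixed integer reformulations of integer programs and the affine TU-dimension of a matrix.
\emph{Mathematical Programming}, 169, 2018.

\bibitem{BOR}
J.~J. Bartholdi~III, J.~B. Orlin, and H.~D. Ratliff.
Cyclic scheduling via integer programs with circular ones.
\emph{Operations Research}, 28, 1980.

\bibitem{BL}
K.~S. Booth and G.~S. Lueker.
Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms.
\emph{Journal of Computer and System Sciences}, 13, 1976.

\bibitem{BFNST}
R.~Bredereck, P.~Faliszewski, R.~Niedermeier, P.~Skowron, and N.~Talmon.
Mixed integer programming with convex/concave constraints: Fixed-parameter tractability and applications to multicovering and voting.
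\emph{Theoretical Computer Science}, 814, 2020.

\bibitem{CHS}
J.~Chen, C.~Hatschka, and S.~Simola.
Efficient algorithms for Monroe and CC rules in multi-winner elections with (nearly) structured preferences.
In \emph{ECAI}, 2023.

\bibitem{ELP}
G.~Erd\'elyi, M.~Lackner, and A.~Pfandler.
Computational aspects of nearly single-peaked electorates.
\emph{Journal of Artificial Intelligence Research}, 58, 2017.

\bibitem{FHH}
P.~Faliszewski, E.~Hemaspaandra, and L.~A. Hemaspaandra.
The complexity of manipulative attacks in nearly single-peaked electorates.
\emph{Artificial Intelligence}, 207, 2014.

\bibitem{GJS}
M.~R. Garey, D.~S. Johnson, and L.~Stockmeyer.
Some simplified NP-complete graph problems.
\emph{Theoretical Computer Science}, 1, 1976.

\bibitem{Lenstra}
H.~W. Lenstra, Jr.
Integer programming with a fixed number of variables.
\emph{Mathematics of Operations Research}, 8, 1983.

\bibitem{MS}
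P.~Manurangsi and K.~Sornat.
Polynomial-time algorithm for Thiele voting rules with voter interval preferences.
arXiv:2604.05953, 2026.

\bibitem{MSV}
N.~Misra, C.~Sonar, and P.~R. Vaidyanathan.
On the complexity of Chamberlin-Courant on almost structured profiles.
In \emph{ADT}, 2017.

\bibitem{Peters}
D.~Peters.
Single-peakedness and total unimodularity: New polynomial-time algorithms for multi-winner elections.
In \emph{AAAI}, 2018.

\bibitem{PL}
D.~Peters and M.~Lackner.
Preferences single-peaked on a circle.
\emph{Journal of Artificial Intelligence Research}, 68, 2020.

\bibitem{PYCE}
D.~Peters, L.~Yu, H.~Chan, and E.~Elkind.
Preferences single-peaked on a tree: Multiwinner elections and structural results.
\emph{Journal of Artificial Intelligence Research}, 73, 2022.

\bibitem{Poljak}
S.~Poljak.
A note on stable sets and colorings of graphs.
\emph{Commentationes Mathematicae Universitatis Carolinae}, 15, 1974.

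\bibitem{Schrijver}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}.
Wiley, 1986.

\bibitem{SFL}
P.~Skowron, P.~Faliszewski, and J.~Lang.
Finding a collective set of items: From proportional multirepresentation to group recommendation.
\emph{Artificial Intelligence}, 241, 2016.

\bibitem{SVX}
K.~Sornat, V.~Vassilevska Williams, and Y.~Xu.
Near-tight algorithms for the Chamberlin-Courant and Thiele voting rules.
In \emph{IJCAI}, 2022. Full version: arXiv:2212.14173.

\bibitem{Thiele}
T.~N. Thiele.
Om flerfoldsvalg.
\emph{Oversigt over det Kongelige Danske Videnskabernes Selskabs Forhandlinger}, 1895.

\end{thebibliography}

\end{document}
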